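\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Fibers and Borel measures on $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 28C20, 46B26}
\keywords{Radon spaces, weak topology, weakly Borel sets, extensions of measures, disintegration}


\begin{abstract}
We construct in $\mathsf{ZFC}$ a probability measure which is defined on all weakly Borel subsets of $\ell_\infty$ and vanishes on all weakly compact sets. Thus $\ell_\infty$ with its weak topology is not a Radon space. Moreover, the measure cannot be extended to the norm Borel sets. This answers both parts of Problem 466Z from Fremlin's \emph{Measure Theory}. The proof analyzes the fibers of the function which assigns to a set of integers its exponent of growth.
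\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff space is called a \emph{Radon space} if every finite Borel measure on it is inner regular with respect to compact sets. A cardinal $\kappa$ is \emph{measure-free} if no probability measure defined on all subsets of $\kappa$ vanishes on singletons. In its norm topology a Banach space is a Radon space as soon as its density is measure-free.

The weak topology is harder to handle. Edgar (\cite{Edgar77}) showed that in a space with an equivalent Kadec norm the weakly Borel sets and the norm Borel sets coincide, so nothing new happens there. Answering a question of Schwartz (\cite{Schwartz}), Talagrand proved that the space of bounded countably supported functions on $\omega_1$ is not a Radon space in its weak topology (see \cite[Chapter 16]{Talagrand84}). De Mar\'{\i}a and Rodr\'{\i}guez-Salinas (\cite{dMRS}) proved the same for $\ell_\infty/c_0$. Further results in both directions are due to Jayne and Rogers (\cite{JR}).

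Both of these spaces contain $c_0(\omega_1)$, so neither embeds into $\ell_\infty$. As far as we know, the case of $\ell_\infty$ itself has remained open. Fremlin records it in the following form.

\begin{prob}[{\cite[466Z]{Fremlin4}}]\label{problem}
\hfill
\begin{enumerate}[(a)]
\item Can every probability measure on the weakly Borel subsets of $\ell_\infty$ be extended to the norm Borel sets?
\item If $\mathfrak{c}$ is measure-free, must $\ell_\infty$ with the weak topology be a Radon space?
\end{enumerate}
\end{prob}

Two earlier results come close to this problem. Talagrand (\cite{Talagrand78}) showed that $\ell_\infty$ has norm Borel sets which are not weakly Borel. Also, $\ell_\infty$ is not measure-compact in its weak topology, i.e.\ it carries a Baire measure which is not $\tau$-additive (see \cite{Edgar79}). Neither gives a non-Radon measure defined on all weakly open sets. Note that such a measure cannot be two-valued: a two-valued measure on $\ell_\infty$ fixes every coordinate, so it is a point mass.

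In this article we answer both parts of Problem \ref{problem} in the negative, with no additional axioms (Theorem \ref{main}). It follows that no Banach space containing $\ell_\infty$ is a Radon space in its weak topology. This covers the two spaces mentioned above.

Our approach bears some resemblance to the work of Borodulin-Nadzieja (\cite{BN}), who studied measures on large compact spaces through the fibers of mappings into $2^\omega$. In \cite[Theorems 2.4 and 3.1]{BN} many requirements, each holding on a set of positive measure, are met in a single fiber. In the second of these theorems this is done by a tree construction which keeps a positivity condition at every node.

We consider the Borel function $\theta$ which assigns to $x\subseteq\N$ its exponent of growth, and a measure $\lambda$ with an explicit disintegration over $\theta$. The main feature is that the fibers are ordered: a typical element of one fiber can absorb countably many typical elements of the lower ones. In Section \ref{fibers} we prove a precise version of this statement. In Section \ref{radon} we deduce that every weakly open set can be identified with a Borel set built from clopen sets and cylinders of $\theta$. This extends $\lambda$ to the weakly Borel sets. Section \ref{examples} contains applications. It also shows that, if $\mathfrak{c}$ is measure-free, none of the fiber measures has such an extension.

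The construction of the measure uses only standard probability theory. For part (a) of the problem and for the examples we need the following classical results.

\begin{thm}\label{classical}
\hfill
\begin{enumerate}
\item \textup{(\cite{MS})} A Borel probability measure on a pseudometric space of measure-free density is concentrated on a closed separable subspace.
\item \textup{(\cite{Ulam})} If a probability measure is defined on all subsets of a set, then every union of $\omega_1$ sets of measure zero has measure zero.
\item \textup{(see \cite[\S\S543--544]{Fremlin5})} If Lebesgue measure can be extended to a measure on all subsets of $[0,1]$, then some set of size $\omega_1$ is not Lebesgue null.
\end{enumerate}
\end{thm}

\section{Fibers with sparse measures}\label{fibers}

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We identify $X=\mathcal{P}(\N)$ with the weakly closed subset $\{0,1\}^\N$ of $\ell_\infty$. So $X$ has two topologies, the compact metrizable product topology and the finer weak topology. The words \emph{closed} and \emph{Borel} refer to the first one, unless we add \emph{weakly}. Two sets are \emph{almost disjoint} if their intersection is finite.

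For $x\in X$ let $x^{>k}=x\setminus[k]$. For a sequence $a$ let $a^{>k}$ be obtained from $a$ by replacing its first $k$ terms with $0$. Inequalities between sequences are understood termwise. By $\M$ we denote the family of all finitely additive functions $m\colon \mathcal{P}(\N)\to[0,1]$ which vanish on finite sets. Each $m\in\M$ defines an element of $\ell_\infty^*$ and so it is weakly continuous on $X$.

For $a\colon\N\to[0,\infty)$ let $P_a$ be the product measure on $X$ under which $n\in x$ with probability $1-e^{-a(n)}$. Observe that
\begin{equation}\label{union}
\text{if $x,z$ are independent with laws $P_a,P_b$, then $x\cup z$ has law $P_{a+b}$.}
\end{equation}
Splitting a random set in this way is the familiar \emph{sprinkling} technique from the theory of random graphs.

For $0<t<1/3$ let
\[ a_t(n)=n^{t-1} \quad\text{and}\quad \lambda_t=P_{a_t}. \]
Define a Borel probability measure $\lambda$ on $X$ and a Borel function $\theta\colon X\to[0,1]$ by
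\[ \lambda(B)=3\int_0^{1/3}\lambda_t(B)\,dt, \qquad \theta(x)=\limsup_{n\to\infty}\frac{\log(1+|x\cap[n]|)}{\log n}. \]
A set is \emph{null} if it is contained in a Borel set of $\lambda$-measure zero. We stress that a \emph{non-null} set need not be measurable.

Call $w\in X$ \emph{thin} if $\sum_{n\in w}n^{-2/3}<\infty$. Call a Borel probability measure $\rho$ on $X$ \emph{sparse} if $\rho$-almost every $x$ is thin and, for each thin $w$, $\rho$-almost every $x$ is almost disjoint from $w$.

\begin{fact}\label{basic}
\hfill
\begin{enumerate}
\item $\lambda_t(\theta^{-1}(t))=1$ for $0<t<1/3$. Consequently, every fiber of $\theta$ is null and $\lambda$ vanishes on points.
\item If $a(n)\leq n^{-2/3}$ for each $n$, then $P_a$ is sparse. In particular, each $\lambda_t$ is sparse and so is $\lambda$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Let $r_n=\sum_{i\leq n}(1-e^{-a_t(i)})$, so that $r_n\sim n^t/t$. The indicator of the event $n\in x$ has variance at most $r_n-r_{n-1}$, and $\sum_n (r_n-r_{n-1})/r_n^2<\infty$. By Kolmogorov's strong law of large numbers
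\begin{equation}\label{slln}
\lim_{n\to\infty}\frac{|x\cap[n]|}{r_n}=1 \quad\text{for $\lambda_t$-almost every $x$.}
\end{equation}
For such $x$ we have $\theta(x)=t$.

(2) The expectation of $\sum_{n\in x}n^{-2/3}$ is at most $\sum_n n^{-4/3}<\infty$. If $w$ is thin, then the expectation of $|x\cap w|$ is at most $\sum_{n\in w}n^{-2/3}<\infty$.
\end{proof}

So $\{\lambda_t\}$ is a disintegration of $\lambda$ over $\theta$. The main result of this section says that a set which is large in one fiber contains a point imitating members of countably many given non-null sets lying below that fiber. No measurability is assumed of the sets $S_j$ or of the assignments $x\mapsto m_{j,x}$.

\begin{thm}\label{absorb}
Let $0<t<1/3$ and let $F\subseteq X$ be a closed set with $\lambda_t(F)>0$. Suppose that for each $j\in\omega$ we are given $\varepsilon_j>0$, a non-null set $S_j\subseteq\theta^{-1}\big[[0,t)\big]$ and a family $\{m_{j,x}\colon x\in S_j\}\subseteq\M$. Then there are $y\in F$ and points $x_j\in S_j$ such that
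\[ m_{j,x_j}(x_j\bigtriangleup y)<\varepsilon_j \quad\text{for every } j\in\omega. \]
\end{thm}

The set $y$ will be the union of tails of the sets $x_j$ and of one more random set. The first lemma will keep these sets from disturbing each other. Its part (2) is in the spirit of Hagler's example of a weakly measurable function into $\ell_\infty$ (see \cite[Section II.1]{DU}).

\begin{lem}\label{small}
Let $\rho$ be a sparse measure.
\begin{enumerate}
\item If $S\subseteq X$ is non-null, $\{m_x\colon x\in S\}\subseteq\M$ and $\eta>0$, then for $\rho$-almost every $w$ the set $\{x\in S\colon m_x(w)<\eta\}$ is non-null.
\item If $m\in\M$, then $m(w)=0$ for $\rho$-almost every $w$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $w$ \emph{bad} if $\{x\in S\colon m_x(w)<\eta\}$ is null. Every bad set is infinite. Suppose that $w_1,\dots,w_r$ are bad and pairwise almost disjoint. Since $S$ is not covered by $r$ null sets, there is $x\in S$ such that $m_x(w_i)\geq\eta$ for all $i\leq r$. Hence $r\leq 1/\eta$.

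So there is a finite, possibly empty, maximal family of pairwise almost disjoint thin bad sets. As $\rho$ is sparse, $\rho$-almost every $w$ is thin and almost disjoint from all members of this family. By maximality such $w$ is not bad. This proves (1).

For (2) apply (1) with $S=X$, $m_x=m$ and $\eta=1/k$ for each $k\in\N$.
\end{proof}

The second lemma will keep $y$ inside $F$. Fix $t$ and $F$ as in Theorem \ref{absorb}. For $w\in X$ and a sequence $b$ with $0\leq b\leq a_t$ let
\[ \Phi(w,b)=P_{a_t-b}\big(\{z\in X\colon w\cup z\in F\}\big). \]
One may think of $w$ as the part of $y$ chosen so far, and of $b$ as the part of $a_t$ spent on choosing it. If $0<s<t$, then $a_s(n)/a_t(n)\to0$. So the expression in (2) below is defined for all large $k$.

\begin{lem}\label{sprinkle}
\hfill
\begin{enumerate}
\item $\Phi$ is upper semicontinuous on $X\times\prod_n[0,a_t(n)]$.
\item Let $w\in X$ and $0\leq b\leq a_t/2$. Then for $\lambda$-almost every $x$ such that $0<\theta(x)<t$ we have
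\[ \lim_{k\to\infty}\Phi\big(w\cup x^{>k},\ b+a_{\theta(x)}^{>k}\big)=\Phi(w,b). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $z$ has law $P_{a_t-b}$, then the law of $w\cup z$ is a product measure whose factors depend continuously on $(w,b)$. So this law depends continuously on $(w,b)$ in the weak$^*$ topology. Since $F$ is closed, the function $\rho\mapsto\rho(F)$ is weak$^*$ upper semicontinuous on probability measures.

(2) By (1) the set of exceptional $x$ is Borel. In view of Fact \ref{basic}(1) it is enough to fix $s\in(0,t)$ and to prove the formula, with $s$ in place of $\theta(x)$, for $\lambda_s$-almost every $x$.

Choose $k_0$ such that $a_s^{>k_0}\leq a_t/2$. Let $x$ and $z$ be independent random sets with laws $P_{a_s}$ and $P_{a_t-b-a_s^{>k_0}}$. Let $\xi$ be the indicator of the event
\[ w\cup x^{>k_0}\cup z\in F. \]
By (\ref{union}) the set $x^{>k_0}\cup z$ has law $P_{a_t-b}$, so $\mathbb{E}\xi=\Phi(w,b)$. For $k\geq k_0$ the set $(x^{>k_0}\cap[k])\cup z$ is independent of $x^{>k}$ and, again by (\ref{union}), it has law $P_{a_t-b-a_s^{>k}}$. Therefore
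\[ \mathbb{E}(\xi\mid x^{>k})=\Phi\big(w\cup x^{>k},\ b+a_s^{>k}\big) \]
almost surely. By the reverse martingale theorem the left-hand side converges almost surely to the conditional expectation of $\xi$ with respect to the tail $\sigma$-algebra of $x$. By Kolmogorov's zero-one law this limit equals $\mathbb{E}\xi$.
\end{proof}

It is not enough to choose the sets $x_j$ one after another. A finitely additive measure may vanish on each of the later sets and still be large on the union of their tails. We get around this by building a tree of disjoint candidates and selecting a branch afterwards, a device familiar from proofs of Rosenthal's lemma.

\begin{proof} (of Theorem \ref{absorb})
Let $\delta=\lambda_t(F)/2$. For every $\sigma\in\omega^{<\omega}$ we will define a set $w_\sigma\in X$, a sequence $b_\sigma$, and non-null sets $S_{\sigma,i}\subseteq S_i$ for $i\geq|\sigma|$. Start with
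\[ w_\emptyset=\emptyset,\qquad b_\emptyset=0,\qquad S_{\emptyset,i}=S_i. \]
Then $\Phi(w_\emptyset,b_\emptyset)=2\delta$. Treat the remaining nodes one at a time, in order type $\omega$, each after its initial segments.

If $\sigma=\tau^\frown n$ and $|\tau|=j$, we choose $x_\sigma\in S_{\tau,j}$ with $\theta(x_\sigma)>0$ and $k_\sigma\in\N$, and we put
\[ v_\sigma=x_\sigma^{>k_\sigma},\qquad c_\sigma=a_{\theta(x_\sigma)}^{>k_\sigma},\qquad w_\sigma=w_\tau\cup v_\sigma,\qquad b_\sigma=b_\tau+c_\sigma, \]
\[ S_{\sigma,i}=\{x\in S_{\tau,i}\colon m_{i,x}(x_\sigma)<2^{-j-2}\varepsilon_i\}\quad\text{for } i>j. \]
We require that
\begin{enumerate}[(i)]
\item $x_\sigma$ is thin and $v_\sigma$ is disjoint from all the sets $v_{\sigma'}$ defined earlier,
\item $c_\sigma\leq 2^{-j-2}a_t$,
\item $\Phi(w_\sigma,b_\sigma)>\delta$,
\item $S_{\sigma,i}$ is non-null for each $i>j$.
\end{enumerate}

Let us check that such a choice is possible. By the inductive hypothesis $b_\tau\leq a_t/2$ and $\Phi(w_\tau,b_\tau)>\delta$. Each of the following holds for $\lambda$-almost every $u\in X$:
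\begin{itemize}
\item $\theta(u)>0$, the set $u$ is thin, and it is almost disjoint from each of the finitely many sets $x_{\sigma'}$ chosen so far (Fact \ref{basic}),
\item for every $i>j$ the set $\{x\in S_{\tau,i}\colon m_{i,x}(u)<2^{-j-2}\varepsilon_i\}$ is non-null (Lemma \ref{small}(1)),
\item if $0<\theta(u)<t$, then $u$ satisfies the formula of Lemma \ref{sprinkle}(2) for $w_\tau$ and $b_\tau$.
\end{itemize}
Since $S_{\tau,j}$ is non-null, it contains a point with all these properties. Take it as $x_\sigma$. Then (iv) holds. As $\theta(x_\sigma)<t$, conditions (i)--(iii) hold for every sufficiently large $k_\sigma$.

\medskip

Now we select a branch. For nonempty $\sigma$ let
\[ W_\sigma=\bigcup\{v_\tau\colon \sigma\subseteq\tau\}. \]
Let $\sigma_0=\langle0\rangle$. Given $\sigma_j$ of length $j+1$, write $x_j=x_{\sigma_j}\in S_j$ and $m_j=m_{j,x_j}$. By (i) the sets $W_{\sigma_j{}^\frown n}$, $n\in\omega$, are pairwise disjoint. So $\sigma_j$ has an immediate successor $\sigma_{j+1}$ such that
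\begin{equation}\label{later}
m_j(W_{\sigma_{j+1}})<\varepsilon_j/2.
\end{equation}
If $i<j$, then $x_j\in S_{\sigma_i,j}$, so $m_j(x_i)<2^{-i-2}\varepsilon_j$. Hence
\begin{equation}\label{earlier}
m_j\Big(\bigcup_{i<j}x_i\Big)<\varepsilon_j/2.
\end{equation}

Let $w=\bigcup_j v_{\sigma_j}$ and $b=\sum_j c_{\sigma_j}$. By (ii) we have $b\leq a_t/2$. The pairs $(w_{\sigma_j},b_{\sigma_j})$ converge to $(w,b)$, so (iii) and Lemma \ref{sprinkle}(1) give $\Phi(w,b)\geq\delta$. That is, the set of those $z$ for which $w\cup z\in F$ has positive $P_{a_t-b}$-measure. The measure $P_{a_t-b}$ is sparse. By Lemma \ref{small}(2) we can therefore find $z$ such that
\[ y=w\cup z\in F \quad\text{and}\quad m_j(z)=0 \text{ for every } j. \]

Fix $j$. The set $x_j\setminus y$ is finite, because $v_{\sigma_j}\subseteq y$. On the other hand,
\[ y\setminus x_j\subseteq \bigcup_{i<j}x_i\ \cup\ W_{\sigma_{j+1}}\ \cup\ z. \]
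By (\ref{later}) and (\ref{earlier}) we conclude that $m_j(x_j\bigtriangleup y)<\varepsilon_j$.
\end{proof}

\section{Spaces with non-Radon measures}\label{radon}

We can now answer Problem \ref{problem}.

\begin{thm}\label{main}
There is a probability measure $\nu$, defined on all weakly Borel subsets of $\ell_\infty$ and concentrated on $\{0,1\}^\N$, such that
\begin{enumerate}
\item $\nu(C)=0$ for every weakly compact $C\subseteq\ell_\infty$,
\item $\nu$ cannot be extended to a measure on the norm Borel subsets of $\ell_\infty$.
\end{enumerate}
In particular, $\ell_\infty$ with the weak topology is not a Radon space.
\end{thm}

The measure will be an extension of $\lambda$. We first describe the weak topology of $X$ in terms of $\M$. For $k\in\N$ and $d\subseteq[k]$ consider the clopen set
\[ C(d,k)=\{y\in X\colon y\cap[k]=d\}. \]

\begin{lem}\label{nbhd}
If $U\subseteq X$ is weakly open in $X$ and $x\in U$, then there are $k\in\N$ and $m\in\M$ such that
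\[ \{y\in C(x\cap[k],k)\colon m(x\bigtriangleup y)<1/k\}\subseteq U. \]
\end{lem}

\begin{proof}
Regard the elements of $\ell_\infty^*$ as bounded finitely additive measures on $\N$. There are $\varphi_1,\dots,\varphi_r\in\ell_\infty^*$ and $\varepsilon>0$ such that $y\in U$ whenever $|\varphi_i(y)-\varphi_i(x)|<\varepsilon$ for all $i\leq r$. After rescaling we may assume that $\varphi=\sum_i|\varphi_i|$ satisfies $\varphi(\N)\leq1$. Let
\[ \psi(y)=\sum_{n\in y}\varphi(\{n\}) \quad\text{and}\quad m=\varphi-\psi. \]
Then $m\in\M$. Choose $k$ such that $\psi(\N\setminus[k])<\varepsilon/2$ and $1/k<\varepsilon/2$. If $y\cap[k]=x\cap[k]$ and $m(x\bigtriangleup y)<1/k$, then $|\varphi_i(y)-\varphi_i(x)|\leq\varphi(x\bigtriangleup y)<\varepsilon$ for each $i$.
\end{proof}

For every weakly open $U\subseteq X$ and every $x\in U$ fix $k_{U,x}$ and $m_{U,x}$ as in Lemma \ref{nbhd}. Then $U$ is the union of the countably many sets
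\[ S(U,d,k)=\{x\in U\cap C(d,k)\colon k_{U,x}=k\}. \]
To each of them we attach the level at which it becomes non-null:
\[ h(U,d,k)=\inf\big\{s\in[0,1]\colon S(U,d,k)\cap\theta^{-1}\big[[0,s)\big]\text{ is non-null}\big\}, \]
where $\inf\emptyset=1$. Finally, define the Borel set
\[ U^*=\bigcup_{d,k}\big\{y\in C(d,k)\colon \theta(y)>h(U,d,k)\big\}. \]

\begin{lem}\label{ideal}
\hfill
\begin{enumerate}
\item $U\setminus U^*$ is null for every weakly open $U\subseteq X$.
\item Let $\mathcal{J}$ be the $\sigma$-ideal generated by the null sets and by the sets $U^*\setminus U$, where $U\subseteq X$ is weakly open. Then $\mathcal{J}$ contains no Borel set of positive $\lambda$-measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $d$ and $k$, and let $h=h(U,d,k)$. The set $\{x\in S(U,d,k)\colon\theta(x)<h\}$ is a countable union of null sets. The fiber $\theta^{-1}(h)$ is null by Fact \ref{basic}. All remaining points of $S(U,d,k)$ belong to $U^*$.

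(2) Suppose that a Borel set of positive measure belongs to $\mathcal{J}$. Removing a Borel null set from it, we obtain a Borel set $B$ and weakly open sets $U_l$, $l\in\omega$, such that
\[ \lambda(B)>0 \quad\text{and}\quad B\subseteq\bigcup_l\,(U_l^*\setminus U_l). \]
We pass to a single fiber. There is $t\in(0,1/3)$ with $\lambda_t(B)>0$. By Fact \ref{basic}(1) and the regularity of $\lambda_t$ there is a closed set $F\subseteq B\cap\theta^{-1}(t)$ such that $\lambda_t(F)>0$.

Consider the triples $(l,d,k)$ for which $h(U_l,d,k)<t$. There is at least one, since $F$ meets some $U_l^*$. List all of them as $(l_j,d_j,k_j)$, $j\in\omega$, allowing repetitions. Put
\[ S_j=S(U_{l_j},d_j,k_j)\cap\theta^{-1}\big[[0,t)\big],\qquad m_{j,x}=m_{U_{l_j},x},\qquad \varepsilon_j=1/k_j. \]
Each $S_j$ is non-null by the definition of $h$. Let $y\in F$ and $x_j\in S_j$ be given by Theorem \ref{absorb}.

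As $y\in B$, there is $l$ such that $y\in U_l^*\setminus U_l$. So for some $d$ and $k$ we have $y\in C(d,k)$ and $h(U_l,d,k)<\theta(y)=t$. Thus $(l,d,k)=(l_j,d_j,k_j)$ for some $j$. But then $x_j\in U_l$, $k_{U_l,x_j}=k$,
\[ y\cap[k]=d=x_j\cap[k] \quad\text{and}\quad m_{U_l,x_j}(x_j\bigtriangleup y)<1/k. \]
By the choice of $k_{U_l,x_j}$ and $m_{U_l,x_j}$ this implies $y\in U_l$, which is impossible.
\end{proof}

\begin{proof} (of Theorem \ref{main})
We use the classical extension of a measure by a $\sigma$-ideal. The family
\[ \Sigma=\{A\subseteq X\colon A\bigtriangleup B\in\mathcal{J}\text{ for some Borel }B\subseteq X\} \]
is a $\sigma$-algebra. For such $A$ and $B$ let $\nu_0(A)=\lambda(B)$. By Lemma \ref{ideal}(2) this does not depend on the choice of $B$. If $A_n\in\Sigma$ are pairwise disjoint, then the corresponding Borel sets have pairwise intersections in $\mathcal{J}$, hence of measure zero. So $\nu_0$ is a probability measure extending $\lambda$, and it vanishes on null sets.

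If $U\subseteq X$ is weakly open, then $U\bigtriangleup U^*\in\mathcal{J}$ by Lemma \ref{ideal}(1). So $\Sigma$ contains all weakly Borel subsets of $X$, and we can define
\[ \nu(A)=\nu_0(A\cap X) \quad\text{for weakly Borel } A\subseteq\ell_\infty. \]
Lemma \ref{ideal}(1) also shows that
\begin{equation}\label{positive}
\nu(U)=\lambda(U^*)>0 \quad\text{for every non-null weakly open } U\subseteq X.
\end{equation}

To prove (1), let $C\subseteq\ell_\infty$ be weakly compact. The coordinate functionals separate points, so $C$ is weakly metrizable. Hence it is weakly separable and, by Mazur's theorem, norm separable. Distinct points of $X$ are at distance $1$, so $C\cap X$ is countable. Since $\lambda$ vanishes on points, $\nu(C)=0$.

To prove (2), suppose that $\overline{\nu}$ is an extension of $\nu$ to the norm Borel sets. Every subset of $X$ is norm closed, so $\overline{\nu}$ extends $\lambda$ to all subsets of $X$. Being an atomless Borel probability measure on a Polish space, $\lambda$ is Borel isomorphic to Lebesgue measure on $[0,1]$. So Theorem \ref{classical}(3) gives a non-null $S\subseteq X$ of size $\omega_1$. We may assume that all its members are infinite.

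For $x\in S$ choose a non-principal ultrafilter $\mathcal{U}_x$ on $\N$ containing $x$. The characteristic function of $\mathcal{U}_x$ belongs to $\M$. Thus $\mathcal{U}_x$ is a weakly open subset of $X$, and it is null by Lemma \ref{small}(2). Let $U=\bigcup_{x\in S}\mathcal{U}_x$. By Theorem \ref{classical}(2) we have $\overline{\nu}(U)=0$. However, $U$ is weakly open and contains $S$, so $\nu(U)>0$ by (\ref{positive}). This contradiction finishes the proof.
\end{proof}

\section{Examples}\label{examples}

We first list some spaces to which Theorem \ref{main} applies. Then we explain why a continuum of fibers was needed.

\begin{example}\label{containing} Spaces containing $\ell_\infty$.

Let $E$ be a Banach space and let $T\colon\ell_\infty\to E$ be an isomorphic embedding. Then $T$ is a weak homeomorphism onto a weakly closed subspace. So the image of $\nu$ under $T$ is a weakly Borel probability measure on $E$ which vanishes on weakly compact sets, and $E$ with the weak topology is not a Radon space. This applies to $L_\infty[0,1]$, to the space of bounded operators on $\ell_2$, and to the spaces of Talagrand and of de Mar\'{\i}a and Rodr\'{\i}guez-Salinas mentioned in the introduction.
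\end{example}

\begin{example} Banach lattices.

Let $E$ be a Dedekind $\sigma$-complete Banach lattice of measure-free density. Then $E$ with the weak topology is a Radon space if and only if its norm is order continuous.

Indeed, if the norm is not order continuous, then $E$ contains $\ell_\infty$ (see \cite[Section 1.a]{LT}) and Example \ref{containing} applies. If it is order continuous, then $E$ has an equivalent locally uniformly convex norm by \cite{DGL}. In this case the weakly Borel sets coincide with the norm Borel sets (\cite{Edgar77}). By Theorem \ref{classical}(1) every Borel probability measure is then concentrated on a Polish subspace, so it is inner regular with respect to norm compact sets.
\end{example}

\begin{example} The pointwise topology of $C(\beta\N)$.

Identify $\ell_\infty$ with $C(\beta\N)$ and give it the topology of pointwise convergence on $\beta\N$. This topology is coarser than the weak one, so $\nu$ measures all its Borel sets. If $C$ is pointwise compact, then $C\cap X$ is pointwise compact and bounded. By Grothendieck's theorem (\cite{Grothendieck}) it is weakly compact, so $\nu(C)=0$. Hence $C_p(\beta\N)$ is not a Radon space either.
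\end{example}

\begin{example} A single fiber.

Assume that $\mathfrak{c}$ is measure-free and fix $t\in(0,1/3)$. We show that, unlike $\lambda$, the measure $\lambda_t$ cannot be extended to the weakly Borel sets.

Let $G$ be the Borel set of those $x$ which satisfy (\ref{slln}), so that $\lambda_t(G)=1$. Fix a non-principal ultrafilter $\mathcal{V}$ on $\N$. For $x\in G$ and $y\in X$ let
\[ m_x(y)=\lim_{n\to\mathcal{V}}\frac{|x\cap y\cap[n]|}{r_n}. \]
Then $m_x\in\M$, and the formula
\[ \varrho(x,y)=\lim_{n\to\mathcal{V}}\frac{|(x\bigtriangleup y)\cap[n]|}{r_n}=2-2m_x(y) \]
defines a pseudometric on $G$. Each $m_x$ is weakly continuous, so all $\varrho$-open sets are weakly open in $G$. By Lemma \ref{small}(2) every $\varrho$-ball of radius $1$ is $\lambda_t$-null. An extension of $\lambda_t$ would therefore give a Borel probability measure on $(G,\varrho)$ which is not concentrated on any separable subspace. This contradicts Theorem \ref{classical}(1).

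So within one fiber the weak topology separates typical sets from each other, and this rules out an extension. Theorem \ref{absorb} shows that the separation disappears as soon as we move to a higher fiber.
\end{example}

Our construction makes the sets $U^*\setminus U$ negligible, but it does not provide large weakly closed subsets of $U$. We leave the following question open.

\begin{prob}
Assume that $\mathfrak{c}$ is measure-free. Is there a non-Radon weakly Borel probability measure on $\ell_\infty$ which is inner regular with respect to weakly closed sets?
\end{prob}

\end{document}
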